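\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Local noncollapsing via parallel chords]{Local noncollapsing for mean curvature flow via parallel chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the local noncollapsing estimate of Brendle and Naff. The second variation of a two-point function is replaced by the observation that the length of chords in a fixed direction satisfies the heat equation at a point where a sphere touches the hypersurface twice.
\end{abstract}
\maketitle

\section{Introduction}

An embedded hypersurface stays embedded under mean curvature flow. In the mean-convex case, much more is true: two sheets cannot come close to each other on the scale set by the curvature. This phenomenon was discovered by White \cite{Whi00,Whi03} in his work on singularities of mean-convex flows.

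Following Sheng and Wang \cite{SW09}, one calls a mean-convex flow $M_t$ $\alpha$-noncollapsed if
\[\frac{2 \, \langle x-y,\nu(x,t) \rangle}{|x-y|^2} \leq \alpha^{-1} \, H(x,t)\]
whenever $x$ and $y$ are distinct points of $M_t$. The left hand side is the curvature of the sphere which is tangent to $M_t$ at $x$ and passes through $y$. The condition therefore says that $M_t$ does not enter the inner tangent ball of radius $\alpha/H(x,t)$ at $x$.

For closed hypersurfaces, Andrews \cite{And12} showed that this condition is preserved, by applying the maximum principle to a function of two points (see also \cite{ALM13}). Brendle \cite{Bre15} refined the calculation and found an additional gradient term in the evolution of the inscribed radius. Brendle and Naff \cite{BN24} used that term to localize the estimate.

The purpose of this note is to give a simpler proof of their theorem, in the following form.

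\begin{theorem}
\label{main.thm}
Let $\Lambda,r>0$ and $R \geq \sqrt{1+3n} \, r$, and write $U = B_{\sqrt{1+3n} \, r}(0)$. Consider an embedded mean curvature flow $M_t$, $t \in [-r^2,0]$, in $B_{3R}(0) \subset \mathbb{R}^{n+1}$ with the following properties:
\begin{itemize}
\item[(i)] $\Lambda H \geq R^{-1}$ and $\Lambda H \geq |A|$ on $M_t \cap U$ for each $t \in [-r^2,0]$.
\item[(ii)] If $x \in M_{-r^2} \cap U$ and $y \in M_{-r^2} \cap B_{3R}(0)$, then
\[\langle x-y,\nu(x,-r^2) \rangle \leq \frac{1}{2} \, \Lambda \, H(x,-r^2) \, |x-y|^2.\]
\end{itemize}
Then the inequality
\[\langle x-y,\nu(x,t) \rangle \leq 3^4 \, \Lambda \, H(x,t) \, |x-y|^2\]
holds whenever $t \in [-r^2,0]$, $x \in M_t \cap B_{\frac{r}{2}}(0)$, and $y \in M_t \cap B_{3R}(0)$.
\end{theorem}

Theorem 1 of \cite{BN24} is the same statement with the larger constant $(2+6n)^4$ in place of $3^4$. The gain comes only from adjusting the cutoff function, and the same adjustment could be made in \cite{BN24}.

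The proof in \cite{BN24} rests on the proof of Proposition 2.3 in \cite{Bre15}, where the pure and mixed second derivatives of a two-point function are computed and combined. Our argument needs neither that calculation nor its result. At a pair of points where the estimate is worst, we freeze the direction $e$ of the chord joining them, and compare only with chords parallel to $e$. If $\ell$ denotes the length of such a chord, the ratio of the two sides of the noncollapsing inequality becomes a multiple of
\[\frac{\langle e,\nu \rangle}{H \, \ell},\]
which is a function of one point. The functions $\langle e,\nu \rangle$ and $H$ solve the same linear equation. By symmetry, $\ell$ satisfies the heat equation at the point in question (Lemma \ref{chord}). It then suffices to take logarithms and complete a square.

Several ingredients are borrowed. The two-point quotient and its behavior near the diagonal are from \cite{And12,ALM13}. The reflection relating the two tangent planes was used by Brendle \cite{Bre13,Bre15}, and his gradient term reappears below as the difference $|\nabla \log \ell|^2 - |\nabla \log \langle e,\nu \rangle|^2$. The function $\langle e,\nu \rangle$ and quadratic cutoff functions are tools of Ecker and Huisken \cite{EH89,EH91}, and the vertical distance between two sheets was used by Wang \cite{Wan11} to study convex solutions. The fourth power of the cutoff function, and the threshold $2\Lambda$ that goes with it, are taken from \cite{BN24}. What we add is the reduction to parallel chords.

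As in \cite{BN24}, the theorem has a consequence for ancient solutions.

\begin{corollary}
\label{ancient}
Consider an embedded ancient mean curvature flow $M_t$, $t \leq 0$, in $\mathbb{R}^{n+1}$ with $H>0$ and $|A| \leq \Lambda H$. Assume that, along some sequence $t_j \to -\infty$, we have $2 \, \langle x-y,\nu(x,t_j) \rangle \leq \Lambda \, H(x,t_j) \, |x-y|^2$ for all $x,y \in M_{t_j}$ with $|x|^2 < (1+3n) \, |t_j|$. Then the flow is $\frac{1}{162\Lambda}$-noncollapsed.
\end{corollary}

Indeed, given $x,y \in M_t$, take $r = \sqrt{|t_j|}$ with $j$ so large that $t_j \leq t$ and $|x| < \frac{r}{2}$. By compactness, $H$ has a positive lower bound in $U \times [-r^2,0]$, so Theorem \ref{main.thm} applies for all large $R$.

Brendle and Naff combined this statement with a theorem of Wang \cite{Wan11} to show that certain convex ancient solutions which sweep out $\mathbb{R}^{n+1}$ are noncollapsed. Other approaches to that application, which rely on convexity, can be found in \cite{BLL23} and \cite{SZ26}.

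\section{Proof of Theorem \ref{main.thm}}

The statement is scale invariant, so we take $r=1$. As usual, an embedded flow in the open ball $B_{3R}(0)$ is understood to be smooth and proper. That is, its space-time track is closed in $B_{3R}(0) \times [-1,0]$, and is a single smooth graph near each of its points. Our sign conventions are that $A = D\nu$, $H = \operatorname{tr} A$, and the velocity is $-H\nu$.

Let $\mathscr{L} = \frac{d}{dt} - \Delta$ be the heat operator of the flow, the time derivative being taken along normal trajectories. We will use the standard equations (see \cite{Hui84,EH89})
\begin{equation}
\label{standard}
\mathscr{L} x = 0, \qquad \mathscr{L} \nu = |A|^2 \, \nu, \qquad \mathscr{L} H = |A|^2 \, H.
\end{equation}
By the first equation and the chain rule, a smooth function $f$ on an open subset of $\mathbb{R}^{n+1} \times [-1,0]$ satisfies
\begin{equation}
\label{ambient}
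\mathscr{L} f = \partial_t f - \operatorname{tr}_{T_x M_t} D^2 f
\end{equation}
along the flow. Here $\partial_t$ and $D$ are Euclidean derivatives, while $\nabla$ will denote the gradient on $M_t$.

Our cutoff function is
\[\varphi(x,t) := 1 - \frac{|x|^2 + (2n+\frac{1}{4}) \, (t+1)}{1+3n}.\]
For $t \in [-1,0]$, we have $\varphi \leq 1$ everywhere, $\varphi \leq 0$ outside $U$, and $\varphi \geq \frac{1}{3}$ on $B_{\frac{1}{2}}(0)$. Since $\mathscr{L} |x|^2 = -2n$, we also have $\mathscr{L} \varphi < 0$.

The key step is the following property of parallel chords.

\begin{lemma}
\label{chord}
Suppose that a round sphere is tangent to $M_{\bar{t}}$ at two distinct points $\bar{x}$ and $\bar{y}$, and put $e = \frac{\bar{x}-\bar{y}}{|\bar{x}-\bar{y}|}$. Then there is a smooth function $\ell$, defined near $(\bar{x},\bar{t})$, such that $x - \ell(x,t) \, e \in M_t$ and such that
\[\ell = |\bar{x}-\bar{y}|, \qquad \nabla \ell = 2 \, e^\top, \qquad \mathscr{L} \ell = 0\]
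at the point $(\bar{x},\bar{t})$. Here $e^\top$ is the tangential part of $e$.
\end{lemma}

\textbf{Proof.}
The reflection which exchanges $\bar{x}$ and $\bar{y}$ preserves the sphere. Hence its linear part $\sigma w = w - 2 \, \langle w,e \rangle \, e$ maps $T_{\bar{x}} M_{\bar{t}}$ isometrically onto $T_{\bar{y}} M_{\bar{t}}$.

A chord of a sphere is transversal to it. Near $(\bar{y},\bar{t})$, the flow is therefore a smooth graph $\langle x,e \rangle = g(\pi(x),t)$, where $\pi$ is the orthogonal projection onto $e^\perp$. Set
\[\ell(x,t) := \langle x,e \rangle - g(\pi(x),t).\]
This function is defined near the whole line through $\bar{x}$ and $\bar{y}$, for $t$ close to $\bar{t}$. The point $x - \ell(x,t) \, e$ lies on the graph, and $\ell(\bar{x},\bar{t}) = |\bar{x}-\bar{y}|$.

Since $\ell(x+se,t) = \ell(x,t)+s$, the derivatives $\partial_t \ell$, $D\ell$, and $D^2 \ell$ take the same values at $(\bar{x},\bar{t})$ as at $(\bar{y},\bar{t})$. For the same reason, $D\ell(e) = 1$ and $D^2 \ell(e,\cdot) = 0$. Consequently,
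\[D\ell(\sigma w) = D\ell(w) - 2 \, \langle w,e \rangle, \qquad D^2 \ell(\sigma w,\sigma w) = D^2 \ell(w,w).\]
Now $\ell$ vanishes identically on the flow near $(\bar{y},\bar{t})$. Thus $D\ell(\sigma w) = 0$ for $w \in T_{\bar{x}} M_{\bar{t}}$, and the first identity gives $\nabla \ell(\bar{x},\bar{t}) = 2 \, e^\top$. The second identity shows that $D^2 \ell$ has the same trace over both tangent planes. By (\ref{ambient}), $\mathscr{L} \ell(\bar{x},\bar{t}) = \mathscr{L} \ell(\bar{y},\bar{t}) = 0$. \qed \\

For $t \in [-1,0]$ and distinct points $x,y \in M_t$ with $\varphi(x,t) > 0$, let
\[k(x,y,t) := \frac{2 \, \langle x-y,\nu(x,t) \rangle}{|x-y|^2}, \qquad Q(x,y,t) := \frac{\varphi(x,t)^4 \, k(x,y,t)}{H(x,t)}.\]

\begin{lemma}
\label{attained}
If $\sup Q > 2\Lambda$, then the supremum is attained at a point $(\bar{x},\bar{y},\bar{t})$ with $\bar{t} > -1$.
\end{lemma}

\textbf{Proof.}
Take a maximizing sequence $(x_j,y_j,t_j)$ along which $Q > 2\Lambda$. By (i),
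\[\frac{2}{|x_j-y_j|} \geq k(x_j,y_j,t_j) > 2\Lambda \, H(x_j,t_j) \geq \frac{2}{R}.\]
Since $|x_j| < R$, it follows that $|y_j| < 2R$. Hence a subsequence converges to some $(\bar{x},\bar{y},\bar{t})$ with $\bar{x},\bar{y} \in M_{\bar{t}}$. The inequalities in (i) hold at $(\bar{x},\bar{t})$ by continuity.

If $\bar{x} = \bar{y}$, then Taylor's formula, applied to the graph representing the flow near $(\bar{x},\bar{t})$, gives $\limsup_{j \to \infty} k(x_j,y_j,t_j) \leq |A(\bar{x},\bar{t})| \leq \Lambda \, H(\bar{x},\bar{t})$. This would force $\sup Q \leq \Lambda$. So $\bar{x} \neq \bar{y}$, and we may pass to the limit in the formula for $Q$. It follows that $\varphi(\bar{x},\bar{t}) > 0$ and $Q(\bar{x},\bar{y},\bar{t}) = \sup Q$. Finally, (ii) gives $Q \leq \Lambda$ at time $-1$, so $\bar{t} > -1$. \qed \\

\begin{lemma}
\label{bound}
The function $Q$ is bounded above by $2\Lambda$.
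\end{lemma}

\textbf{Proof.}
If not, let $(\bar{x},\bar{y},\bar{t})$ be the maximum point given by Lemma \ref{attained}, and put $\kappa = k(\bar{x},\bar{y},\bar{t})$. Then $\kappa > 2\Lambda H \geq 2 \, |A|$ at $(\bar{x},\bar{t})$. Let $c = \bar{x} - \kappa^{-1} \, \nu(\bar{x},\bar{t})$. Since $\bar{y}$ maximizes $k(\bar{x},\cdot,\bar{t})$, we have
\[|y-c|^2 - \kappa^{-2} = |\bar{x}-y|^2 - 2\kappa^{-1} \, \langle \bar{x}-y,\nu(\bar{x},\bar{t}) \rangle \geq 0\]
for every $y \in M_{\bar{t}}$, with equality at $\bar{x}$ and at $\bar{y}$. The sphere of radius $\kappa^{-1}$ around $c$ is thus tangent to $M_{\bar{t}}$ at both points.

Let $e$ and $\ell$ be as in Lemma \ref{chord}, and put $v = \langle e,\nu \rangle$. At $(\bar{x},\bar{t})$ we have $2v/\ell = \kappa$, so $v$ and $\ell$ are positive nearby. The function
\[F(x,t) := \log Q(x,x-\ell(x,t) \, e,t) = \log \frac{2 \, \varphi^4 \, v}{H \, \ell}\]
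has a local maximum at $(\bar{x},\bar{t})$. As $\bar{t} > -1$, we obtain $\nabla F = 0$ and $\mathscr{L} F \geq 0$ there. All the remaining calculations take place at this point.

Write $a = |\nabla \log H|$ and $b = |\nabla \log \ell|$. Since $\nabla v = A(e^\top) = \frac{1}{2} \, A(\nabla \ell)$, we have
\[|\nabla \log v| = \kappa^{-1} \, |A(\nabla \log \ell)| \leq \frac{1}{2} \, b.\]
The equation $\nabla F = 0$ now yields
\[4 \, |\nabla \log \varphi| = |\nabla \log H + \nabla \log \ell - \nabla \log v| \leq a + \frac{3}{2} \, b.\]
To compute $\mathscr{L} F$, we apply the identity $\mathscr{L} \log f = f^{-1} \mathscr{L} f + |\nabla \log f|^2$ to each of $\varphi$, $v$, $H$, and $\ell$. We have $v^{-1} \mathscr{L} v = H^{-1} \mathscr{L} H$ by (\ref{standard}), and $\mathscr{L} \ell = 0$ by Lemma \ref{chord}. Since $\mathscr{L} \varphi < 0$, this gives
\begin{align*}
\mathscr{L} F
&= 4 \, \varphi^{-1} \mathscr{L} \varphi + 4 \, |\nabla \log \varphi|^2 + |\nabla \log v|^2 - a^2 - b^2 \\
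&< \frac{1}{4} \, \Big ( a + \frac{3}{2} \, b \Big )^2 + \frac{1}{4} \, b^2 - a^2 - b^2 \\
&= -\frac{3}{4} \, \Big ( a - \frac{1}{2} \, b \Big )^2.
\end{align*}
Thus $\mathscr{L} F < 0$, a contradiction. \qed \\

Theorem \ref{main.thm} follows at once. Let $t \in [-1,0]$, $x \in M_t \cap B_{\frac{1}{2}}(0)$, and $y \in M_t \cap B_{3R}(0)$, where we may assume $y \neq x$. Since $\varphi(x,t) \geq \frac{1}{3}$, Lemma \ref{bound} gives $k(x,y,t) \leq 2 \cdot 3^4 \, \Lambda \, H(x,t)$. In other words,
\[\langle x-y,\nu(x,t) \rangle \leq 3^4 \, \Lambda \, H(x,t) \, |x-y|^2,\]
as claimed.

\end{document}
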